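\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\1}{\boldsymbol{1}}

\begin{document}
\title[Limit laws for the digit sums of best approximations]{Stable and uniform limit laws for the\\ digit sums of best Diophantine approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The ratios of consecutive best approximation denominators of a real matrix play the role of continued fraction digits. In all higher dimensions and for all norms we show that their sums converge, after centring and scaling, to a stable law of index one. We also prove a uniform law for the logarithmic distance of these sums from a given level, and a strong law once the largest digit is removed.
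\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Fix norms on $\R^m$ and $\R^n$. For a real $m\times n$ matrix $\theta$ put
\[
\psi_\theta(Q):=\min\{\|\theta q-p\|:\ p\in\Z^m,\ q\in\Z^n,\ 0<\|q\|\le Q\}.
\]
For almost every $\theta$ this is a positive step function decreasing to zero. Let $Q_0$ be the least norm of a non-zero point of $\Z^n$, and let $Q_1<Q_2<\cdots$ be the points where $\psi_\theta$ jumps. These are the \emph{best approximation denominators} of $\theta$. We define the \emph{digits} and \emph{digit sums} by
\[
a_k:=(Q_k/Q_{k-1})^n,\qquad S_N:=a_1+\cdots+a_N .
\]
For $m=n=1$ the $Q_k$ are the denominators of the convergents, and up to a shift of the index $a_k$ is within $1$ of the $k$-th partial quotient.

Sums of ordinary partial quotients are well understood. Khinchin \cite{Kh} showed that, divided by $N\log N$, they tend in measure to $1/\log2$. Diamond and Vaaler \cite{DV} obtained almost sure convergence by deleting the largest term. The fluctuations have order $N$ and follow a stable law, a result going back to L\'evy \cite{Le} and made quantitative by Heinrich \cite{He}. Kesseb\"ohmer and Slassi \cite{KS} studied the distance from a large level to the last sum below it, and found that its logarithm is asymptotically uniformly distributed. For independent summands a law of this type is due to Erickson \cite{Er}. These results on partial quotients rely on the Gauss map or the Farey map.

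In higher dimensions the best approximations are not produced by such a map, and their theory has concentrated on the growth of $Q_N$. Cheung and Chevallier \cite{CC} proved that $N^{-1}\log Q_N$ converges almost everywhere, which determines the geometric mean of the digits. Aggarwal and Ghosh extended this theorem \cite{AG1}, added an error term and a central limit theorem \cite{AG2}, and named further probabilistic limit theorems as a goal. Poisson laws for exceptionally short lattice vectors are known from \cite{DFL,BG}. They describe the largest terms of a sum like $S_N$, which contribute only $O(N)$ to a total of order $N\log N$. To our knowledge none of the four theorems of the previous paragraph has been established for any pair $(m,n)\neq(1,1)$.

We prove all four for every such pair. To state them put
\[
X_M:=\max\{S_k:\ S_k\le M,\ k\ge0\},\qquad S_0:=0 .
\]
There are constants $\fc>0$ and $\mathfrak b\in\R$, depending only on the dimensions and the norms, for which the following holds when $\theta$ is uniformly distributed on $[0,1]^{m\times n}$.
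\begin{itemize}
\item \textbf{Stable Law:} If $\boldsymbol Z$ has characteristic function $\exp(-\frac\pi2|t|-it\log|t|)$, then in distribution
\[
\frac{S_N}{\fc N}-\log N-\mathfrak b\longrightarrow\boldsymbol Z .
\]
\item \textbf{Uniform Law:} If $\boldsymbol U$ is uniform on $[0,1]$, then in distribution
\[
\frac{\log(M-X_M)}{\log M}\longrightarrow\boldsymbol U .
\]
\item \textbf{Trimmed Strong Law:} Almost surely
\[
\frac{S_N-\max_{k\le N}a_k}{N\log N}\longrightarrow\fc .
\]
\end{itemize}
The stable law contains the analogue of Khinchin's theorem, namely $S_N/(N\log N)\to\fc$ in measure. All three statements follow from Theorem \ref{thm:main} in Subsection \ref{sub:laws}, which allows any absolutely continuous distribution of $\theta$.

Section \ref{sec:hom} prepares a decorrelation estimate for discontinuous functions on the space of lattices. In Section \ref{sec:app} we express the digit sums as Birkhoff sums of such a function and estimate their characteristic functions at all polynomially small frequencies. Frequencies of order $1/N$ give the stable law. The larger ones give a local limit theorem, from which we derive the uniform law.

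\section{Homogeneous dynamics}\label{sec:hom}

We first collect the facts about random lattices that will be used. We then prove the decorrelation estimate by conditioning on pieces of expanding horospheres, a technique used for central limit theorems in \cite{DFV}. Throughout, $d:=m+n\ge3$. The letter $C$ denotes constants that may change from line to line.

\subsection{Preliminaries}

Let $\mathcal X$ be the space of unimodular lattices in $\R^d$, with its invariant probability measure $\mu$. We write $v=(x,y)\in\R^m\times\R^n$ and $\|v\|:=\max(\|x\|,\|y\|)$. The least norm of a non-zero vector of $\Lambda$ is $\lambda_1(\Lambda)$. Put
\[
g_t(x,y):=(e^{t/m}x,e^{-t/n}y),\qquad u_\theta(x,y):=(x+\theta y,y),\qquad\Lambda_\theta:=u_\theta\Z^d .
\]
Then $g_tu_\theta g_{-t}=u_{e^{\sigma t}\theta}$ with $\sigma:=1/m+1/n$. We use three known results.

\begin{description}
\item[(SR)] (Siegel \cite{Si}, Rogers \cite{Ro}.) For non-negative Borel functions $\Phi$,
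\[
\int\sum_{v\in\Lambda\setminus0}\Phi(v)\,d\mu=\int\Phi(v)\,dv,\qquad
\int\sum_{\substack{v,w\in\Lambda\\ \text{independent}}}\Phi(v,w)\,d\mu=\iint\Phi(v,w)\,dv\,dw .
\]
\item[(D)] (The disintegration behind Siegel's formula \cite{Si}.) For $v\ne0$ there is a probability measure $\mu_v$ on the lattices having $v$ as a primitive vector, with $g_*\mu_v=\mu_{gv}$ for $g\in\mathrm{SL}_d(\R)$, such that for non-negative Borel $\Phi$
\[
\int\sum_{v\in\Lambda\text{ primitive}}\Phi(v,\Lambda)\,d\mu=\frac1{\zeta(d)}\iint\Phi(v,\Lambda)\,d\mu_v(\Lambda)\,dv .
\]
Under $\mu_v$ the image of $\Lambda$ in $\R^d/\R v$ has the invariant distribution on lattices of its covolume.
\item[(KM)] (Kleinbock and Margulis \cite{KM}.) There are $\ell,C,\delta_0>0$ with the following property. Let $\xi$ be smooth and supported in $[-2,2]^{m\times n}$, and let $\psi$ be smooth on $\mathcal X$. Then for $\Lambda\in\mathcal X$ and $t\ge0$
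\[
\Big|\int\xi(\theta)\psi(g_tu_\theta\Lambda)\,d\theta-\mu(\psi)\int\xi\Big|
\le C\lambda_1(\Lambda)^{-C}e^{-\delta_0t}\|\xi\|_{C^\ell}\|\psi\|_{C^\ell}.
\]
\end{description}
In (KM) the derivatives of $\psi$ are taken along the action of $\mathrm{SL}_d(\R)$. This form follows from the effective equidistribution theorem and the bound for the injectivity radius in \cite{KM}, using a partition of unity for $\xi$ and smooth cut-offs for $\psi$.

We write $\E$ and $\lambda$ for the Lebesgue integral and measure on $[0,1]^{m\times n}$. For a function $\varphi$ on $\mathcal X$ we put $\varphi_j(\theta):=\varphi(g_j\Lambda_\theta)$.

\begin{lem}\label{lem:cusp}
For $t\ge0$ and $\varepsilon>0$ we have $\lambda\{\theta:\lambda_1(g_t\Lambda_\theta)<\varepsilon\}\ll\varepsilon^d$.
\end{lem}
\begin{proof}
We may assume that $\varepsilon$ is small. A vector of norm less than $\varepsilon$ then comes from some $q\in\Z^n$ with $0<\|q\|<\varepsilon e^{t/n}$. There are $O(\varepsilon^ne^t)$ such $q$. For each of them $\theta q$ is uniformly distributed modulo $\Z^m$, so it lies within $\varepsilon e^{-t/m}$ of $\Z^m$ with probability $O(\varepsilon^me^{-t})$.
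\end{proof}

\subsection{Decorrelation}

From now on $T$ is a large integer, and
\[
L:=\log T,\qquad j_0:=\lceil L^2\rceil .
\]
Let $U(\delta)$ be the set of $g\in\mathrm{SL}_d(\R)$ with $\|g^{\pm1}-I\|\le\delta$. The \emph{$\delta$-oscillation} of $\varphi$ at $\Lambda$ is $\sup_{g\in U(\delta)}|\varphi(g\Lambda)-\varphi(\Lambda)|$.

\begin{defn}
Suppose that for each $T$ a set of Borel functions on $\mathcal X$ is given. This family is \emph{tame} if there is a $C$, and for every $A$ a $K$, such that the following holds for large $T$. Each member is bounded by $T^C$, and its $T^{-K}$-oscillation is at most some Borel function $\omega\le T^C$ with $\mu(\omega)\le T^{-A}$.
\end{defn}

Tameness is preserved under sums and products of boundedly many members. It is also preserved under composition with $g_l$ for $|l|=O(L)$, because $g_lU(\delta)g_{-l}\subset U(Ce^{\sigma|l|}\delta)$ and $\mu$ is invariant.

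A \emph{step density} is a probability density on $[0,1]^{m\times n}$ that is constant on the dyadic cubes of some generation.

\begin{prop}\label{prop:dec}
Fix a tame family, a step density $\rho$ and $A>0$. There is a $K$ with the following property for large $T$. Let $\varphi,f$ be members of the family with $|f|\le1$, let $j_0\le j\le T$, and let $I$ be a set of integers in $[j_0,j-KL]$. Then
\[
\Big|\E\Big(\rho\,\varphi_j\prod_{i\in I}f_i\Big)-\mu(\varphi)\,\E\Big(\rho\prod_{i\in I}f_i\Big)\Big|\le T^{-A}.
\]
\end{prop}
\begin{proof}
Let $\cF_t$ be generated by the dyadic cubes with side in $(e^{-\sigma t}/2,e^{-\sigma t}]$. We claim that for every $A'$ there is a $K'$ such that, with $G:=\lceil K'L\rceil$, all members $\varphi$ and all $j\ge j_0$ satisfy
\begin{equation}\label{eq:two}
\|\E(\varphi_j|\cF_{j-G})-\mu(\varphi)\|_1\le T^{-A'},\qquad
\|\E(\varphi_j|\cF_{j+G})-\varphi_j\|_1\le T^{-A'}.
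\end{equation}

We start with the first inequality for a smooth $\psi$ whose $C^\ell$ norm is at most a fixed power of $T$. Let $D$ be an atom of $\cF_{j-G}$ with corner $\theta_D$, and put $\Lambda_D:=g_{j-G}\Lambda_{\theta_D}$. The mean of $\psi_j$ over $D$ is the mean of $\psi(g_Gu_\theta\Lambda_D)$ over a cube with side in $(1/2,1]$. By Lemma \ref{lem:cusp}, the atoms with $\lambda_1(\Lambda_D)<T^{-K''}$ have total measure $O(T^{-K''})$. For the other atoms we smooth the indicator of the cube at scale $T^{-K''}$ and apply (KM). Taking first $K''$ and then $K'$ large gives the inequality for $\psi$.

Now let $\varphi$ be a member. Choose $\delta$, a negative power of $T$, so that the $3\delta$-oscillation of $\varphi$ has a majorant $\omega$ with $\mu(\omega)\le T^{-A'-1}$. Let $\psi$ and $\psi'$ be the averages of $\varphi(g\,\cdot)$ and $2\omega(g\,\cdot)$ against a smooth probability kernel supported in $U(\delta)$. The kernel can be chosen so that both have $C^\ell$ norm at most a power of $T$.

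The $\delta$-oscillation of $\varphi$ at $\Lambda$ is at most $2\omega(g\Lambda)$ for every $g\in U(\delta)$, and hence at most $\psi'(\Lambda)$. In particular $|\varphi-\psi|\le\psi'$. The smooth case, applied to $\psi$ and $\psi'$, gives the first inequality in \eqref{eq:two} and also $\E\psi'_j\ll T^{-A'-1}$. If $K'$ is large, then on an atom of $\cF_{j+G}$ the lattices $g_j\Lambda_\theta$ differ by elements of $U(\delta)$. So $|\E(\varphi_j|\cF_{j+G})-\varphi_j|\le\psi'_j$, which gives the second inequality.

Finally take $K=2K'+1$ and replace each $f_i$ by $\E(f_i|\cF_{i+G})$. These functions have modulus at most $1$. They and $\rho$ are $\cF_{j-G}$-measurable. By \eqref{eq:two} the total error is $O(T^{C+1-A'})$, and it remains to choose $A'$ large.
\end{proof}

The case $I=\emptyset$ says that $\E\varphi_j=\mu(\varphi)+O(T^{-A})$ for $j_0\le j\le T$.

\section{Application to best approximations}\label{sec:app}

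As in \cite{CC,AG2}, we read off the best approximations from the minimal vectors met by the orbit $g_t\Lambda_\theta$. We determine the tail of their digits and then study sums of digits along the orbit.

\subsection{Minimal points and their digits}

For $v=(x,y)$ put $|v|_+:=\|x\|^m$ and $|v|_-:=\|y\|^n$. The cylinder
\[
\mathcal C(s_1,s_2):=\{v:\ |v|_+\le s_1,\ |v|_-\le s_2\}
\]
has volume $Vs_1s_2$ for a constant $V$. A \emph{minimal point} of $\Lambda$ is a minimal element $z=(s_1,s_2)$ of the set $\{(|v|_+,|v|_-):v\in\Lambda\setminus0\}$ in the product order. Distinct minimal points come from linearly independent primitive vectors. If $s_1s_2>0$ we define
\[
\Pi:=s_1s_2,\qquad\tau:=\tfrac12\log\frac{s_2}{s_1},\qquad
a(z):=\frac1{s_2}\min\{|w|_-:\ w\in\Lambda\setminus0,\ |w|_+<s_1\}.
\]
We call $a(z)$ the \emph{digit} of $z$. The flow $g_t$ preserves $\Pi$ and $a$ and lowers $\tau$ by $t$. Note that $ds_1\,ds_2=d\Pi\,d\tau$. By minimality and Minkowski's theorem,
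\begin{equation}\label{eq:mink}
1<a(z)\le C_0/\Pi,\qquad C_0:=2^d/V .
\end{equation}
A minimal point with larger $\tau$ has smaller first coordinate, so its second coordinate is at least $a(z)s_2$. Hence
\begin{equation}\label{eq:gap}
\tau(z')>\tau(z)\quad\Longrightarrow\quad\tau(z')-\tau(z)\ge\tfrac12\log a(z).
\end{equation}

The \emph{window} $\cW(\Lambda)$ is the set of minimal points with $0\le\tau<1$. It has three simple properties.
\begin{itemize}
\item By \eqref{eq:gap}, only its last point can have a digit of size $e^2$ or more.
\item Its points satisfy $\Pi\gg\lambda_1(\Lambda)^{2d}$, because they come from vectors with $|v|_\pm\le e\sqrt\Pi$.
\item It has at most $B=B(m,n)$ points. Indeed, let $s_1,s_2$ be the least coordinates occurring in it. Representing vectors lie in $\mathcal C(e^2s_1,e^2s_2)$. By minimality their differences avoid the interior of $\mathcal C(s_1,s_2)$, so a comparison of volumes applies.
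\end{itemize}
For $h$ on $[1,\infty)$ put
\[
F_h(\Lambda):=\sum_{z\in\cW(\Lambda)}h(a(z)),\qquad F:=F_{\mathrm{id}} .
\]
Let $\nu$ be the measure on $[1,\infty)$ defined by $\int h\,d\nu=\mu(F_h)$, and let $\gamma\le B$ be its total mass.

For non-decreasing $h\ge0$ put $J(h):=V\int_0^{C_0}h(C_0/\Pi)\,d\Pi$. By \eqref{eq:mink} and (SR), for any two such functions $h,h'$ and any integer $l\neq0$,
\begin{equation}\label{eq:pair}
\begin{gathered}
\mu(F_h)\le J(h),\qquad\mu\big(F_h\cdot F_{h'}\circ g_l\big)\le J(h)J(h'),\\
\int\sum_{z\ne z'\in\cW(\Lambda)}h(a(z))h(a(z'))\,d\mu\le J(h)^2 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:tail}
There is a $c>0$ such that $\nu(t,\infty)=c/t+O(t^{-1-1/n})$ for $t\ge2$.
\end{lem}
\begin{proof}
By (SR), almost no lattice has independent vectors $v,w$ with $|v|_+=|w|_+$. So almost surely the minimal points with digit greater than $t$ correspond to the pairs $\pm v$ of primitive vectors with $\Lambda\cap\mathcal C(|v|_+,t|v|_-)=\{0,\pm v\}$.

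We apply (D), use the flow to normalise $|v|_+=1$, and substitute $\Pi=r/t$. This gives
\[
\nu(t,\infty)=\frac{V}{2\zeta(d)\,t}\int_0^\infty\!\!\iint\mu_v\big\{\Lambda\cap\mathcal C(1,r)=\{0,\pm v\}\big\}\,d\varsigma(e)\,d\varsigma'(e')\,dr .
\]
Here $v=(e,(r/t)^{1/n}e')$, and $\varsigma,\varsigma'$ are the normalised cone measures on the two unit spheres.

Choose a linear form $\ell_e$ of norm $1$ on $\R^m$ with $\ell_e(e)=1$. The shear $g(x,y):=(x,y+\ell_e(x)(r/t)^{1/n}e')$ maps $\mu_{(e,0)}$ to $\mu_v$, and
\[
\mathcal C\big(1,r(1-t^{-1/n})^n\big)\subset g^{-1}\mathcal C(1,r)\subset\mathcal C\big(1,r(1+t^{-1/n})^n\big).
\]
Let $r_e(\Lambda)$ be the least value of $|w|_-$ over $w\in\Lambda\setminus\{0,\pm(e,0)\}$ with $|w|_+\le1$. The integrand lies between the two numbers $\mu_{(e,0)}\{r_e>r(1\pm t^{-1/n})^n\}$. Integrating in $r$ proves the formula with
\begin{equation}\label{eq:c}
c:=\frac V{2\zeta(d)}\iint r_e\,d\mu_{(e,0)}\,d\varsigma(e).
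\end{equation}
Minkowski's theorem gives $r_e\le C_0$. Almost surely the image of $\Lambda$ in $\R^d/\R(e,0)$ has no non-zero vector in the proper subspace $y=0$. Hence $r_e>0$ almost surely.
\end{proof}

\begin{lem}\label{lem:tame}
The functions $e^{isF}$ with $|s|\le1$, together with the functions $F_h$ with $h$ $1$-Lipschitz and $|h|\le T^2$, form a tame family.
\end{lem}
\begin{proof}
It suffices to find $\kappa>0$ with the following property. For small $\delta$, for $\Lambda$ outside a set of measure $O(\delta^\kappa)$, and for $g\in U(\delta)$, the lists of digits of $\cW(\Lambda)$ and $\cW(g\Lambda)$ have the same length and differ termwise by at most $\delta^\kappa$.

Put $R:=\delta^{-\kappa}$ and discard the lattices with $\lambda_1<1/R$. For both $\Lambda$ and $g\Lambda$ the points of the window then have $R^{-d}\ll s_1,s_2\ll1$, and the minima defining their digits are $O(R^d)$. So both windows and their digits are determined by the set $\mathcal V$ of primitive vectors of $\Lambda$ of norm at most $R^{d+1}$, and by $g\mathcal V$.

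We also discard $\Lambda$ in each of the following cases.
\begin{itemize}
\item Two independent vectors of $\mathcal V$ have values of $|\cdot|_+$, or of $|\cdot|_-$, within $\delta^{1/2}$ of each other.
\item Some $v\in\mathcal V$ has $|v|_-$ within $\delta^{1/2}$ of $|v|_+$ or of $e^2|v|_+$.
\end{itemize}
By (SR) the total measure discarded is $O(R^{-d}+\delta^{1/2}R^C)$, with $C$ independent of $\kappa$.

On $\mathcal V$ the map $g$ changes $|\cdot|_\pm$ by $O(\delta R^C)$. For small $\kappa$ it therefore preserves both orderings of $\mathcal V$ and the condition $0\le\tau<1$. So the same vectors give the points of the two windows and attain the minima defining the digits. Each digit changes by $O(\delta R^C)$.
\end{proof}

We now return to $\theta$. For almost every $\theta$ and all large $k$, the points $z_k:=(\psi_\theta(Q_{k-1})^m,Q_{k-1}^n)$ are the consecutive minimal points of $\Lambda_\theta$, and $a(z_k)=a_k$. Put
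\[
N(j):=\#\{k\ge1:\tau(z_k)<j\},\qquad W_j:=\sum_{j_0\le i<j}F_i ,
\]
where $F_i(\theta)=F(g_i\Lambda_\theta)$ and $W_j=0$ for $j\le j_0$. By Lemma \ref{lem:cusp} and the Borel--Cantelli lemma, almost surely $\lambda_1(g_i\Lambda_\theta)\ge1/i$ for large $i$. Then $F_i\ll i^{2d}$. Thus, for almost every $\theta$ and large $T$,
\begin{equation}\label{eq:start}
N(j_0)=O(L^2),\qquad S_{N(j)}=W_j+O(L^C)\quad(j_0\le j\le T).
\end{equation}

\subsection{Sums along the flow}

Fix a step density $\rho$ and $u\in(0,1)$. For $T^{-2}\le|s|\le T^{-u}$ put
\[
p_j=p_j(s):=\E(\rho\,e^{isW_j}),\qquad p_j^*:=\max_{j-2L^2\le i\le j}|p_i| .
\]
With $f:=e^{isF}$ and $h_s(a):=\min(2,|s|a)$ we have $|f-1|\le F_{h_s}$ and $J(h_s)\ll|s|L$.

The next lemma separates the last window from all earlier ones. Its main error term is proportional to $p_j^*$, and this is what will let us reach frequencies much larger than $1/T$.

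\begin{lem}\label{lem:exp}
Let $\varphi$ belong to a tame family and satisfy $|\varphi|\le2$ and $|\varphi|\le F_h$, where $h\ge0$ is non-decreasing. Then, uniformly for $j_0\le j\le T$ and $T^{-2}\le|s|\le T^{-u}$,
\[
\E(\rho\,\varphi_je^{isW_j})=\mu(\varphi)p_j+O\big(J(h)|s|L^Cp_j^*+T^{-10}\big).
\]
\end{lem}
\begin{proof}
\emph{Step 1.} We show that for some integer $r$, and any distinct $i_1,\dots,i_r\in[j_0,T]$,
\begin{equation}\label{eq:cluster}
\E\prod_{l=1}^r|f_{i_l}-1|\ll T^{-13}.
\end{equation}
Call $i$ \emph{large} if $\cW(g_i\Lambda_\theta)$ has a digit of size at least $T^{u/2}$. If $i$ is not large, then $|f_i-1|\le BT^{-u/2}$. So the product is $O(T^{-ur/4})$ unless at least $r/2$ of the indices are large.

Let $\chi:=F_{h'}$, where $h'$ increases linearly from $0$ at $T^{u/2}-1$ to $1$ at $T^{u/2}$ and is constant on either side. Then $0\le\chi\le1$, $\mu(\chi)\ll T^{-u/2}$, and $\chi_i=1$ when $i$ is large. Let $K_0$ be given by Proposition \ref{prop:dec} for $\chi$ and $A=13$.

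By \eqref{eq:gap}, large indices are at least $uL/5$ apart. So among $r/2$ of them there are $r'$ that are at least $K_0L$ apart, where $r'\to\infty$ as $r\to\infty$. By Proposition \ref{prop:dec}, $r'$ given indices with this spacing are all large with probability at most $\mu(\chi)^{r'}+r'T^{-13}$. This proves \eqref{eq:cluster} for large $r$.

\emph{Step 2.} We shall choose integers $G_k=\lceil K_kL\rceil$, $1\le k\le r$. Telescoping gives, for all $i$ and $G$,
\[
e^{isW_i}=e^{isW_{i-G}}+\sum_{\max(j_0,i-G)\le i'<i}(f_{i'}-1)\,e^{isW_{i'}} .
\]
Apply this with $i=j$ and $G=G_1$. Apply it again to each term of the sum with $G=G_2$, and so on, $r$ times in all. This expresses $\E(\rho\varphi_je^{isW_j})$ as a sum of $O(L^r)$ terms of two kinds. Terms of the first kind contain $r$ factors $f_i-1$ with distinct indices, and are $O(T^{-13})$ by \eqref{eq:cluster}. The others have the form
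\[
\E\big(\rho\,\varphi_j(f_{i_2}-1)\cdots(f_{i_k}-1)\,e^{isW_{i_k-G_k}}\big),\qquad1\le k\le r,
\]
where $j=i_1>\dots>i_k\ge j_0$ and $i_l-i_{l+1}\le G_l$.

In such a term, the product $\varphi_j(f_{i_2}-1)\cdots(f_{i_k}-1)$ equals $\Phi_{i_k}$ for a function $\Phi$ in a tame family. Apart from the given data, this family depends only on $K_1,\dots,K_{k-1}$. We may therefore choose the $K_k$ one after another so that Proposition \ref{prop:dec} applies with $A=13$. The term is then $\mu(\Phi)p_{i_k-G_k}+O(T^{-13})$.

For $k=1$ we have $\Phi=\varphi$. For $k\ge2$, \eqref{eq:pair} gives $|\mu(\Phi)|\ll J(h)|s|L$. Since $G_1+\dots+G_r\le L^2$ for large $T$, we obtain
\begin{equation}\label{eq:delay}
\E(\rho\,\varphi_je^{isW_j})=\mu(\varphi)p_{j-G_1}+O\Big(J(h)|s|L^C\max_{j-L^2\le i\le j}|p_i|+T^{-12}\Big).
\end{equation}

\emph{Step 3.} For $\varphi=f-1$ the left side of \eqref{eq:delay} is $p_{j+1}-p_j$. Summing $G_1$ such increments gives $p_j-p_{j-G_1}\ll|s|L^Cp_j^*+T^{-11}$. Insert this in \eqref{eq:delay} and use $|\mu(\varphi)|\le\min(2,J(h))$.
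\end{proof}

By Lemma \ref{lem:tail}, $\nu(t,\infty)$ differs from $ct^{-1}\1_{t\ge1}$ by an integrable function on $(0,\infty)$. Hence there is a real $\beta$ such that, as $s\to0$,
\begin{equation}\label{eq:cs}
\int(e^{isa}-1)\,d\nu=is\int_0^\infty e^{ist}\nu(t,\infty)\,dt=-\frac{\pi c}2|s|+is\Big(c\log\frac1{|s|}+\beta\Big)+o(|s|).
\end{equation}
Put $B_j:=j(c\log j+\beta)$. Let $\fs$ be the density of $c(\boldsymbol Z+\log c)$. It is bounded and uniformly continuous, and its characteristic function is $\hat\fs(t)=\exp(-\frac{\pi c}2|t|-ict\log|t|)$.

\begin{lem}\label{lem:cf}
The following holds as $T\to\infty$.
\begin{enumerate}
\item For fixed $t\ne0$ we have $e^{-itB_j/j}p_j(t/j)\to\hat\fs(t)$, uniformly for $T/4\le j\le T$.
\item For $T^{-2}\le|s|\le T^{-u}$ and $j\le T$ we have $|p_j(s)|\le e^{-c|s|(j-j_0)/2}+T^{-7}$.
\end{enumerate}
\end{lem}
\begin{proof}
For complex numbers $w_i$ of modulus $1$,
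\[
\Big|\prod_iw_i-1-\sum_i(w_i-1)\Big|\le\sum_{i<l}|w_i-1||w_l-1| .
\]
By \eqref{eq:pair}, the number $c_s:=\mu(f)-1$ thus differs from the left side of \eqref{eq:cs} by $O(s^2L^2)=o(|s|)$. In particular $|1+c_s|\le1-c|s|$. Lemma \ref{lem:exp} with $\varphi=f-1$ gives
\begin{equation}\label{eq:rec}
p_{j+1}=(1+c_s)p_j+O(s^2L^Cp_j^*+T^{-10}).
\end{equation}
For $s=t/j$ we use $p_i^*\le1$ and obtain $p_j=(1+c_s)^{j-j_0}+O(L^C/T)=e^{jc_s}+o(1)$. This proves (1).

Let $b_j$ be the bound in (2). It holds for $j\le j_0$, where $p_j=1$. If it holds up to $j$, then $p_j^*\le2b_j$. Also $T^{-10}=o(|s|b_j)$. So \eqref{eq:rec} gives
\[
|p_{j+1}|\le(1-c|s|+o(|s|))\,b_j\le b_{j+1}. \qedhere
\]
\end{proof}

We deduce the half of a local limit theorem that we need. It includes the event that the next window contains a large digit.

\begin{lem}\label{lem:llt}
Fix $0<u_1<u_2<1$ and a small $\eta>0$. Let $\PP:=\rho\lambda$. Let $E(j,x,y)$ be the event that $x<W_j<x+\eta y$ and that $\cW(g_j\Lambda_\theta)$ has a digit greater than $(1+2\eta)y$. Then, uniformly for $T/4\le j\le T$, $x\in\R$ and $T^{u_1}\le y\le T^{u_2}$,
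\[
\PP(E(j,x,y))\ge\frac{c\eta}j\Big((1-5\eta)\,\fs\Big(\frac{x-B_j}j\Big)-o(1)\Big).
\]
\end{lem}
\begin{proof}
Let $h$ increase linearly from $0$ at $(1+2\eta)y$ to $1$ at $(1+3\eta)y$ and be constant on either side. Then $\varphi:=F_h$ is tame and $0\le\varphi\le1$. Moreover $J(h)\ll1/y$, and $\mu(\varphi)\ge(1-3\eta)c/y$ for large $T$.

Choose a continuous integrable function $\Psi\le\1_{(0,1)}$ with $\int\Psi\ge1-\eta$ whose Fourier transform $\hat\Psi(t)=\int\Psi(w)e^{-itw}dw$ has compact support. Then
\[
\PP(E(j,x,y))\ge\E\Big(\rho\,\varphi_j\Psi\Big(\frac{W_j-x}{\eta y}\Big)\Big)
=\frac{\eta y}{2\pi}\int\hat\Psi(\eta ys)\,e^{-isx}\,\E(\rho\,\varphi_je^{isW_j})\,ds .
\]
The integrand vanishes for $|s|>T^{-u_1/2}$. The range $|s|<T^{-2}$ contributes $O(T^{-2})$, since $\E\varphi_j\ll1/y$.

In the remaining range we use Lemmas \ref{lem:exp} and \ref{lem:cf} with $u=u_1/2$. They give $p_j^*\ll e^{-c|s|T/10}+T^{-7}$. So replacing the expectation by $\mu(\varphi)p_j(s)$ costs $O(L^CT^{-2})$. Now substitute $s=t/j$ and note that $y/j\to0$. By Lemma \ref{lem:cf} and dominated convergence, the right side equals
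\[
\frac{\eta y\,\mu(\varphi)}j\Big(\hat\Psi(0)\,\fs\Big(\frac{x-B_j}j\Big)+o(1)\Big). \qedhere
\]
\end{proof}

The last preparation concerns truncated sums.

\begin{lem}\label{lem:var}
Let $1\le D\le T^2$, $h(a):=\min(a,D)$ and $Y(T,D):=\sum_{j_0\le j<T}(F_h)_j$. Under $\lambda$,
\[
\E\,Y(T,D)=(T-j_0)\int h\,d\nu+O(1),\qquad\operatorname{Var}Y(T,D)\ll T(D+L^3).
\]
If $D\ge T$, then the probability that two of the windows $\cW(g_j\Lambda_\theta)$, $j_0\le j<T$, contain a digit of size at least $D$ is $O(T^2/D^2)$.
\end{lem}
\begin{proof}
The mean follows from Proposition \ref{prop:dec}. The same proposition, with $f=F_h/(BD)$, gives a $K$ such that terms more than $KL$ apart have covariance $O(T^{-10})$. For closer terms we apply it, with $I=\emptyset$, to the tame functions $F_h\cdot F_h\circ g_l$, $0\le l\le KL$. For $l\ne0$ their integral is at most $J(h)^2\ll L^2$ by \eqref{eq:pair}. For $l=0$ it is at most $B\int h^2d\nu\ll D$. This bounds the variance.

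For the last claim let $h'$ increase linearly from $0$ at $D-1$ to $1$ at $D$ and be constant on either side. The same two cases give $\E((F_{h'})_i(F_{h'})_j)\ll D^{-2}$ for $i\neq j$.
\end{proof}

\subsection{Limit laws for digit sums}\label{sub:laws}

With $c$ from \eqref{eq:c} and $\beta$ from \eqref{eq:cs}, put
\[
\fc:=c/\gamma,\qquad\mathfrak b:=\log\fc+\beta/c .
\]

\begin{thm}\label{thm:main}
Let $m+n\ge3$, let the norms be arbitrary, and let $\PP$ be an absolutely continuous probability measure on $\R^{m\times n}$.
\begin{enumerate}
\item As $N\to\infty$, the variables $S_N/(\fc N)-\log N-\mathfrak b$ converge in distribution under $\PP$ to $\boldsymbol Z$.
\item As $M\to\infty$, the variables $\log(M-X_M)/\log M$ converge in distribution under $\PP$ to $\boldsymbol U$.
\item For Lebesgue almost every $\theta$ we have $S_N-\max_{k\le N}a_k\sim\fc N\log N$.
\end{enumerate}
\end{thm}
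\begin{proof}
The digits depend only on $\theta$ modulo $\Z^{m\times n}$, and step densities are dense among all densities in $L^1(\lambda)$. So we may assume that $\PP=\rho\lambda$ with a step density $\rho$.

(1) By Lemma \ref{lem:cf}, $(W_T-B_T)/T$ converges in distribution to $c(\boldsymbol Z+\log c)$. By \eqref{eq:start} the same is true of $(S_{N(T)}-B_T)/T$.

We have $N(T)=Y(T,1)+O(L^2)$, so Lemma \ref{lem:var} shows that $N(T)-\gamma T=o(T^{2/3})$ in probability. Put $T_\pm:=\lfloor N/\gamma\pm N^{2/3}\rfloor$. With probability tending to $1$,
\[
S_{N(T_-)}\le S_N\le S_{N(T_+)} .
\]
Moreover $cT_\pm\sim\fc N$ and $B_{T_\pm}=\fc N(\log(N/\gamma)+\beta/c)+o(N)$. After the normalisation in the theorem, both outer terms therefore converge to $\boldsymbol Z$. Since the law of $\boldsymbol Z$ is continuous, so does the middle one.

(2) As in renewal theory \cite{Er,KS}, we decompose according to the step at which the level $M$ is crossed. Fix $0<u<u'<1$, a small $\eta>0$ and a large $R$. Put $T:=\lceil2M/(c\log M)\rceil$.

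Let $j$ run through the integers for which $t_j:=(M-B_j)/j$ lies in $[-R,R]$. These satisfy $j\sim T/2$ and $t_j-t_{j+1}\sim c(\log M)/j$. Hence
\[
\sum_j\frac1j\ll\frac1{\log M},\qquad\sum_j\frac{\fs(t_j)}j\sim\frac1{c\log M}\int_{-R}^R\fs .
\]
Let $y$ run through the numbers $M^u(1+\eta)^l\le M^{u'}$, $l\ge0$. There are at least $(u'-u)\log M/\eta$ of them. Consider the events
\[
E_{j,y}:=E\big(j,\,M-(1+\eta)y,\,y\big).
\]
On $E_{j,y}$ we have $y<M-W_j<(1+\eta)y$ and $W_{j+1}>M$. So these events are pairwise disjoint. Since $y=o(j)$, Lemma \ref{lem:llt} gives
\[
\liminf_{M\to\infty}\PP\Big(\bigcup_{j,y}E_{j,y}\Big)\ge(1-5\eta)(u'-u)\int_{-R}^R\fs .
\]

On $E_{j,y}$ the digit exceeding $(1+2\eta)y$ is the last one of its window, and the others in that window sum to $O(1)$. By \eqref{eq:start}, outside an event of probability $o(1)$, this digit is the one that carries the digit sums past $M$, and $X_M=W_j+O(L^C)$. Thus $\log(M-X_M)/\log M$ lies within $o(1)$ of $[u,u']$.

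Let $\eta\to0$ and $R\to\infty$. Every weak limit point of the laws of $\log(M-X_M)/\log M$ on $[-\infty,1]$ then gives mass at least $u'-u$ to $[u,u']$, for all $0<u<u'<1$. The only such probability measure is the uniform one.

(3) We follow the truncation scheme of Diamond and Vaaler \cite{DV}. Put
\[
T_r:=\lfloor\exp(r^{9/10})\rfloor,\qquad D_r:=T_r(\log T_r)^{3/4},\qquad Y_r:=Y(T_r,D_r).
\]
Then $T_{r+1}\sim T_r$. By Lemmas \ref{lem:tail} and \ref{lem:var}, $\E Y_r\sim cT_r\log T_r$ and
\[
\frac{\operatorname{Var}Y_r}{(T_r\log T_r)^2}\ll(\log T_r)^{-5/4}\ll r^{-9/8},\qquad
\frac{T_r^2}{D_r^2}\ll r^{-27/20}.
\]
Both bounds are summable. We apply Chebyshev's inequality and the Borel--Cantelli lemma, also to $Y(T_r,1)$, and use \eqref{eq:start}. Almost surely we obtain
\[
Y_r\sim cT_r\log T_r,\qquad N(T_r)\sim\gamma T_r,
\]
and for large $r$ at most one $a_k$ with $k\le N(T_r)$ exceeds $D_r$. For $N(T_r)\le N<N(T_{r+1})$ it follows that
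\[
Y_r-D_r\le S_N-\max_{k\le N}a_k\le Y_{r+1}+O\big((\log T_r)^C\big).
\]
Both sides are asymptotic to $cT_r\log T_r\sim\fc N\log N$.
\end{proof}

The assumption $m+n\ge3$ enters through the second formula in (SR). The constants still make sense for $m=n=1$ with the absolute value as norm. There $V=4$ and $r_e=1$, so $c=12/\pi^2$. L\'evy's theorem on the growth of denominators gives $\gamma=12\log2/\pi^2$, and $\fc$ becomes Khinchin's value $1/\log2$.

\end{document}
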